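\documentclass[a4paper]{scrartcl}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Cen}{\mathrm{Cen}}
\newcommand{\MR}{\mathrm{MR}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{On the geometry of 2-transitive groups of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Ostrom--Wagner theorem for groups of finite Morley rank and odd type: an infinite projective plane with such a group acting 2-transitively is the plane over an algebraically closed field. More generally, a 2-transitive linear space is a projective space unless a generic group element has exactly one fixed point. For any 2-transitive group of odd type whose generic element has $n\geq 3$ fixed points, we show that $n-1$ divides the rank of the set and reduce the identification with $\PGL_n(K)$ to a single 3-transitive section.
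\end{abstract}

\section{Introduction}

The standard examples of 2-transitive groups are the affine groups and the groups $\PGL_n(K)$ acting on projective space. In dimension at least two they preserve a \emph{linear space}, i.e.\ a system of lines such that any two points lie on a unique line. Ostrom and Wagner \cite{OW} proved that a finite projective plane with a 2-transitive group is Desarguesian. Kantor \cite{Ka} determined all finite 2-transitive linear spaces, using the classification of the finite simple groups, and Knop \cite{Kn} determined the 2-transitive algebraic groups. According to the Algebraicity Conjecture of Cherlin and Zil'ber, infinite simple groups of finite Morley rank should be algebraic. The 2-transitive groups are those with a BN-pair of Tits rank 1, and this case of the conjecture is described as wide open in the survey \cite{Te26}. Finite Morley rank of the geometry alone is not enough: there are non-Desarguesian planes of finite Morley rank with a 2-transitive, but undefinable, automorphism group \cite{Te00}.

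Earlier identification results concern strongly minimal sets (Hrushovski, see \cite[Theorem 11.98]{BN}), sharply 3-transitive groups \cite{Ne}, Moufang sets \cite{Wi}, and generically 4-transitive groups on sets of rank 2 \cite{AW}. The closest results on projective planes assume the Moufang condition \cite{KTVM}, or transitivity on triangles together with a prescribed action on lines \cite{TVM} or a connected solvable flag stabilizer \cite{Te04}.

Let $G$ be an infinite 2-transitive permutation group of finite Morley rank on a set $X$. Assume that $G$ has odd type, i.e.\ no infinite elementary abelian 2-subgroup. A generic element of $G^\circ$ has a finite number $n\geq 1$ of fixed points. We show that if $n\geq 2$ and $G$ preserves a proper definable linear space, then this is a projective space and $G=\PGL_n(K)$ for an algebraically closed field $K$ (Theorem~\ref{thm:main}). For projective planes no assumption on $n$ is needed (Corollary~\ref{cor:OW}). Nothing is assumed about point or line stabilizers. If $n\geq3$ and no lines are given, we show that $\MR(X)=(n-1)k$, that $G$ has a 3-transitive section on a set of rank $k$, and that $G=\PGL_n(K)$ as soon as this section is $\PGL_2(K)$ (Theorem~\ref{thm:lines}). In particular, this is so whenever $\MR(X)$ is prime.

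We do not obtain a full classification of 2-transitive groups. The case $n=1$, which contains all sharply 2-transitive groups, is excluded only for projective planes. We treat $n=2$ only in the presence of lines, and we do not identify the 3-transitive section in general. Groups not of odd type are covered only if they are simple, by \cite{ABC}.

One step of our proof resembles the idea of Clausen and Tent \cite{CT,CT2} to count Morley ranks in a geometry of involutions with unique midpoints. Our groups carry no such geometry, but their point stabilizers do. Counting there gives a rank formula modelled on the Brauer--Wielandt formula for finite groups \cite{Wie}. The representation of Weyl groups as $p$-adic reflection groups is taken from \cite{BB}, and the final step with homologies is classical.

\section{Preliminaries}

Except in Corollary~\ref{cor:simple}, all groups have finite Morley rank and no infinite elementary abelian 2-subgroup. Actions are definable, and we work in a saturated model. A \emph{torus} is a divisible abelian 2-group, and its \emph{dimension} is its Pr\"ufer rank. We write $A^\circ$ for the largest subtorus of a subgroup $A$ of a torus, and $d(g)$ for the definable hull of $g$.

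\begin{fact}\label{fact}
Let $H$ be a group as above.
\begin{enumerate}
\item[(a)] The maximal 2-subgroups of $H$ are conjugate and are finite extensions of maximal tori. The centralizer of a torus has finite index in its normalizer \cite{BN}.
\item[(b)] The maximal 2-subgroups of a definable quotient of $H$ are the images of those of $H$ \cite{PW}.
\item[(c)] If $H$ is connected, then centralizers of tori are connected \cite[Theorem 1]{AB}.
\item[(d)] If $H$ is connected, then every 2-element lies in a torus, and a 2-element centralizing a maximal torus belongs to it \cite[Theorem 3 and its corollary]{BC}.
\item[(e)] If $H$ is connected and $g$ is generic, then $d(g)$ contains a maximal torus \cite[Theorem 1]{BC}.
\item[(f)] If a 2-element $a$ centralizes a maximal torus, then so does a generic element of $aH^\circ$ \cite[Theorem 2]{BC}.
\end{enumerate}
\end{fact}

We use (a)--(d) freely. Let $S$ be a maximal torus of $H$. The \emph{Weyl group} $W_H=N_H(S)/\Cen_H(S)$ is a finite group of automorphisms of $S$. The Frattini argument gives the following. If two tuples are fixed by $S$ and conjugate under $H$, then they are conjugate under $N_H(S)$. This applies in particular to elements of $S$. Also, $N_H(S)$ maps onto the normalizer of the image of $S$ in any definable quotient.

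The group $W_H$ acts faithfully on $V=\Q_2\otimes\mathrm{Hom}(\mathbb{Z}(2^\infty),S)$, whose subspaces correspond to the subtori of $S$. We embed $\Q_2$ in $\mathbb{C}$ and fix an invariant positive definite Hermitian form on $V\otimes\mathbb{C}$. Let $S^w$ be the largest subtorus centralized by $w\in W_H$. We call $w$ a \emph{reflection} if $S^w$ has codimension~1. The only roots of unity in $\Q_2$ are $\pm1$. Hence a reflection has order 2, and it is the only nontrivial element of $W_H$ centralizing $S^w$. The nonzero vectors which it inverts are its \emph{roots}. The roots of two distinct reflections $s,t$ span a plane in which $st$ fixes no nonzero vector. If $st$ has even order, then one of its powers is $-1$ on this plane.

If a group is 2-transitive on an infinite set $X$, then so is its connected component. Indeed, the latter is transitive by primitivity, so $X^2$ has Morley degree 1, and its orbits on pairs of distinct points all have full rank.

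\begin{lemma}\label{lem:fixed}
Let $H$ act on $X$ such that $H^\circ$ is transitive and has finitely many orbits on $X^2$.
\begin{enumerate}
\item[(a)] A generic element of any coset $aH^\circ$ has a finite nonempty set of fixed points. A maximal torus $S$ fixes a point.
\item[(b)] If $H$ is connected and 2-transitive, then $\fix(S)$ is finite, and it is conjugate to the fixed set of a generic element.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $D_r$ be the set of $g\in aH^\circ$ with $\MR(\fix(g))=r$. Counting pairs $(g,x)$ with $x^g=x$ gives $\max_r(\MR(D_r)+r)=\MR(H)$. Counting triples $(g,x,y)$ with $x,y\in\fix(g)$ on each orbit of pairs gives $\max_r(\MR(D_r)+2r)\leq\MR(H)$. So $D_0$ is generic in $aH^\circ$. The second claim follows from Fact~\ref{fact}(e).

(b) Suppose $\fix(S)$ is infinite. Then $N_H(S)$ is 2-transitive on it, and hence so is $\Cen_H(S)$. So some 2-element of $\Cen_H(S)$ swaps two points of $\fix(S)$. But this element lies in $S$. Thus $\fix(S)$ is finite, and the connected group $\Cen_H(S)$ fixes it pointwise. If $S\leq d(g)$, we get $\fix(g)=\fix(S)$.
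\end{proof}

\begin{lemma}\label{lem:generic}
If $H^\circ$ is transitive on $X$, then an element of $H$ fixing a generic subset $Y\subseteq X$ pointwise acts trivially.
\end{lemma}
\begin{proof}
The kernel of the action is the pointwise stabilizer of a finite set $B$, and hence of every $B^h$. For generic $h\in H^\circ$ we have $B^h\subseteq Y$.
\end{proof}

\begin{lemma}\label{lem:reflections}
Let $H$ be connected.
\begin{enumerate}
\item[(a)] If $-1$ belongs to $W_H$ and is its only involution, then $\dim S=1$.
\item[(b)] Every involution of $W_H$ is a product of pairwise commuting reflections.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We use induction on $\MR(H)$. Since $Z(H)\cap S$ is finite, the hypothesis and $\dim S$ pass to $H/Z(H)$. So we may assume $Z(H)=1$. Suppose $\dim S\geq2$, and let $t$ be a 2-element inverting $S$. Then $t^2\in S$ and $t^4=1$. We claim that some involution $e\in S$ lies in a torus containing $t$.

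If $t^2\neq1$, take $e=t^2$. Otherwise let $E$ be the elementary abelian group generated by $t$ and the involutions of $S$. It normalizes a maximal torus $S'$ of $\Cen(t)$, and $S'$ is a maximal torus of $H$ containing $t$. As $E$ acts on $S'$ through $\{\pm1\}$, the group $E\cap S'$ has index at most 2 in $E$. So it contains an involution $e\in S$, proving the claim.

Now the proper connected subgroup $\Cen(e)^\circ$ contains $S$ and $t$. Induction gives $\dim S=1$, a contradiction.

(b) Let $w$ be an involution. Among the involutions of $W_H$ centralizing $S^w$ choose $s$ with $S^s$ maximal. Then (a) applies to the quotient of $\Cen(S^s)$ by the definable hull of $S^s$, so $s$ is a reflection. Its roots are orthogonal to the fixed space of $w$ and are therefore inverted by $w$. Thus $ws$ is trivial or an involution, and its fixed space is spanned by that of $w$ and a root of $s$. We conclude by induction, as the reflections obtained for $ws$ fix this root.
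\end{proof}

\section{A geometry of involutions}

Let $H$ be connected with maximal torus $S$. We call a subtorus $R\leq S$ \emph{isolated} in $H$ if $W_H$ centralizes it. It is then isolated in every connected definable subgroup containing $S$. The involutions of $R$ behave like those of a sharply 2-transitive group.

\begin{lemma}\label{lem:midpoint}
Let $R$ be isolated, let $e\in R$ be an involution, and put $J=e^H$. Any $i,j\in J$ have a unique \emph{midpoint} $m\in J$ with $i^m=j$.
\end{lemma}
\begin{proof}
Suppose $i\in J$ normalizes $S$. Then $i$ lies in the connected group $\Cen(R)$, so $i^g\in S$ for some $g\in\Cen(R)$. Now $i^g$ is conjugate to $e$ under $W_H$. Hence $i^g=e$ and $i=e$. It follows that no 2-subgroup contains two elements of $J$.

For $i,j\in J$ the group $d(ij)$ is inverted by $i$ and is the product of a divisible and a finite cyclic group. It has no element $t$ of order 4, since $i$ and $i^t$ would be distinct and commute. If it had an involution $c$, then $ij=cb^2$ for some $b\in d(ij)$. Then $j=(ic)^b$, and $i,ic\in J$ would commute. So $d(ij)$ is uniquely 2-divisible.

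Let $b$ be the square root of $ij$ in $d(ij)$. Then $m=ib$ lies in $J$ and $i^m=j$. Conversely, if $m\in J$ and $i^m=j$, then $im$ and $b$ are square roots of $ij$ in $d(im)$, so they are equal.
\end{proof}

\begin{lemma}\label{lem:BW}
With $e$ as above, let $t\neq e$ be an involution of $S$. Then
\[ \MR(H)=\MR(\Cen(e))+\MR(\Cen(t))+\MR(\Cen(et))-2\,\MR(\Cen(e,t)). \]
\end{lemma}
\begin{proof}
Put $J_t=J\cap\Cen(t)$. The midpoint of two elements of $J_t$ lies in $J_t$, so $J_t=e^{\Cen(t)}$. Likewise $J_{et}=e^{\Cen(et)}$. Sending $i$ to the midpoint of $i$ and $i^t$ defines a $\Cen(t)$-equivariant map $J\to J_t$. Its fibre over $e$ is $J_{et}$. Hence $\MR(J)=\MR(J_t)+\MR(J_{et})$, which is the claim.
\end{proof}

\begin{proposition}\label{prop:formula}
If $R$ is isolated in $H$, then
\[ \MR(H)-\MR(\Cen(R))=\sum_Q\bigl(\MR(\Cen(Q))-\MR(\Cen(S))\bigr), \]
where $Q$ runs over the subtori of codimension 1 in $S$ which do not contain $R$.
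\end{proposition}
\begin{proof}
We use induction on $\MR(H)$. Let $Z=Z(H)$, and let $Z_0$ be its maximal torus. For any subtorus $Q\leq S$, the preimage of the centralizer of $Q$ in $H/Z$ normalizes $QZ_0$. So it has the same rank as $\Cen(Q)$. If $Q$ has codimension 1 and does not contain $Z_0$, then $\Cen(Q)=\Cen(S)$. Thus the formulas for $H$ and $H/Z$ are equivalent, and we may assume $Z=1$.

The formula is trivial if $R=1$ or $\dim S=1$. Otherwise choose $e$ and $t$ as in Lemma~\ref{lem:BW}, and apply that lemma to each of $H$, $\Cen(R)$, $\Cen(S)$ and $\Cen(Q)$. This expresses every term of the formula as the same linear combination of the corresponding terms for $\Cen(e)^\circ$, $\Cen(t)^\circ$, $\Cen(et)^\circ$ and $\Cen(e,t)^\circ$. These are proper subgroups, so the formula follows.
\end{proof}

Subtracting the formulas for a group and for a point stabilizer, we obtain:

\begin{corollary}\label{cor:formula}
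Let a group $H$ act on a set, let a maximal torus $S$ fix the point $y$, and let $R\leq S$ be isolated in $H^\circ$. For $Q\leq S$ let $\rho(Q)$ be the rank of the orbit of $y$ under $\Cen_H(Q)$. Then
\[ \rho(1)=\rho(R)+\sum_Q(\rho(Q)-\rho(S)), \]
with $Q$ ranging as in Proposition~\ref{prop:formula}.
\end{corollary}

\section{2-transitive groups of finite Morley rank}\label{sec:2trans}

Let $G$ be connected and act 2-transitively, but not necessarily faithfully, on an infinite set $X$. Fix a maximal torus $S$ and put $F=\fix(S)$, $n=|F|$ and $W=W_G$. By Lemma~\ref{lem:fixed}, $n$ is the number of fixed points of a generic element. \emph{We assume $n\geq2$.} Then $W$ acts 2-transitively on $F$, and the stabilizer of any two points contains a maximal torus of $G$.

\begin{lemma}\label{lem:pairs}
Let $Q\leq S$ be a subtorus. Every pair of points of $\fix(Q)$ is conjugate under $\Cen(Q)$ to a pair in $F$. In particular, an orbit of $\Cen(Q)$ on $\fix(Q)$ is either a single point of $F$, or it is infinite and contains at least two points of $F$.
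\end{lemma}
\begin{proof}
The pair is fixed by a maximal torus containing $Q$. This torus lies in the connected group $\Cen(Q)$, where it is conjugate to $S$.
\end{proof}

We call a subtorus $Q\leq S$ \emph{singular} if it is maximal such that $\fix(Q)$ is infinite.

\begin{proposition}\label{prop:singular}
Let $Q$ be singular. Then $Q=S^s$ for a reflection $s\in W$. Every infinite orbit $Y$ of $\Cen(Q)$ on $\fix(Q)$ contains exactly two points of $F$, and $s$ swaps them. Moreover, $\Cen(Q)$ is 3-transitive on $Y$.
\end{proposition}
\begin{proof}
Put $C=\Cen(Q)$, and let bars denote the groups induced on $Y$. By maximality of $Q$ we have $\dim\bar S=\dim S-\dim Q>0$, and nontrivial subtori of $\bar S$ have finitely many fixed points in $Y$. Their centralizers are connected. So an element of $W_{\bar C}$ centralizing a nontrivial subtorus fixes $Y\cap F$ pointwise.

An involution $j\in\bar C$ swaps two points of $Y$ and normalizes a maximal torus in their stabilizer. After conjugating, $j$ normalizes $\bar S$ and swaps two points $x,y\in F$. Hence $j$ induces $-1$. If $w$ were another involution of $W_{\bar C}$, then $w$ and $-w$ would both centralize nontrivial subtori, and $-1$ would fix $x$. So $\dim\bar S=1$ by Lemma~\ref{lem:reflections}. Therefore $W_C$ is generated by a reflection $s$ with $S^s=Q$, and $Y\cap F=\{x,y\}$. By Lemma~\ref{lem:pairs}, $C$ is 2-transitive on $Y$.

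Now $\bar S$ is a maximal 2-subgroup of $\bar C_{x,y}$, and $\bar S\langle j\rangle$ is one of the setwise stabilizer of $\{x,y\}$. The elements of $j\bar S$ are involutions, all conjugate under $\bar S$. So the involutions swapping $x$ and $y$ are conjugate in this setwise stabilizer. If $e$ is the involution of $\bar S$, it follows that $\Cen_{\bar C}(e)$ is transitive on the points of $Y$ moved by $e$.

It remains to show that $e$ fixes only $x$ and $y$. Put $D=\Cen_{\bar C}(e)^\circ$. Any two fixed points of $e$ are fixed by a maximal torus containing $e$, so they are conjugate under $D$ to $x,y$ in some order. If there were a third fixed point, $D$ would have an infinite orbit containing both $x$ and $y$. Then $D$ would contain a 2-element normalizing $\bar S$ and swapping $x$ and $y$. Such an element inverts $\bar S$, and it is an involution because all maximal 2-subgroups of the setwise stabilizer are conjugate to $\bar S\langle j\rangle$. But every nontrivial torus of $D$ contains $e$, so $e$ is the only involution of $D$.
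\end{proof}

Let $\Sigma$ be the set of reflections in $W$ which move a point of $F$. If $S^s$ is not singular, then $\Cen(S^s)$ fixes $F$ pointwise. So $\Sigma$ consists exactly of the reflections in Proposition~\ref{prop:singular}. For $x\neq y$ in $F$ let $\Sigma_{xy}$ be the set of $s\in\Sigma$ swapping $x$ and $y$. It is nonempty, since $W$ is 2-transitive.

\begin{lemma}\label{lem:orientation}
If $s\in\Sigma$ moves $x\in F$, then no element of $W_x$ inverts the roots of $s$.
\end{lemma}
\begin{proof}
Otherwise some 2-element $t\in N_G(S)$ fixes $x$ and inverts these roots. It normalizes $C=\Cen(S^s)$ and stabilizes the orbit $Y=x^C$. Consider the groups induced on $Y$. Both $\bar t$ and an element of $\bar C$ invert $\bar S$, so the coset $\bar t\bar C$ contains a 2-element centralizing $\bar S$.

By Fact~\ref{fact}(f) and Lemma~\ref{lem:fixed}, a generic $g\in\bar t\bar C$ centralizes a maximal torus and has a finite nonempty fixed set. The torus must fix this set pointwise. Conjugating by $\bar C$, we may assume that $g$ centralizes $\bar S$ and fixes $x$. Then $g\bar t^{-1}\in\bar C$ inverts $\bar S$ and fixes $x$. But the only nontrivial element of $W_{\bar C}$ moves $x$.
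\end{proof}

\begin{lemma}\label{lem:odd}
\begin{enumerate}
\item[(a)] The product of two elements of $\Sigma_{xy}$ has odd order. In particular, they are conjugate under $W_{x,y}$.
\item[(b)] If an involution $w\in W$ moves $x\in F$ to $y$, then $w$ inverts the roots of some element of $\Sigma_{xy}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The product $st$ fixes $x$. If it had even order, one of its powers would invert the roots of $s$.

(b) By (a), an element of $\Sigma_{xy}$ acts on $\Sigma_{xy}$ by conjugation with a single fixed point. So $|\Sigma_{xy}|$ is odd, and $w$ commutes with some $u\in\Sigma_{xy}$. As $wu$ fixes $x$, it fixes the roots of $u$ by Lemma~\ref{lem:orientation}.
\end{proof}

By Clark and Ewing \cite{CE}, an irreducible finite reflection group over $\Q_2$ is a crystallographic Weyl group or the Shephard--Todd group $G_{24}\cong\mathbb{Z}/2\times\mathrm{GL}_3(2)$. In particular, those not containing $-1$ are simply laced Weyl groups, and reflection groups of a plane are dihedral.

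\begin{proposition}\label{prop:transposition}
If $n\geq3$, then each $\Sigma_{xy}$ has a single element, and it acts on $F$ as the transposition of $x$ and $y$.
\end{proposition}
\begin{proof}
Put $W'=\langle\Sigma\rangle$, and suppose that an irreducible component of $W'$ contains $-1$. By Lemma~\ref{lem:orientation}, $Z(W')$ acts nontrivially on $F$. It is normal in $W$ and hence transitive. So $W'$ induces a regular abelian group on $F$, and the elements of $\Sigma$ have no fixed points.

As $n\geq3$, there are $s,t\in\Sigma$ inducing different permutations. Let $D$ be the dihedral group generated by the elements of $\Sigma$ with roots in the plane of $s$ and $t$. All its reflections lie in $\Sigma$. Since $s$ and $t$ are not conjugate in $D$, some $z\in D$ is $-1$ on the plane. Fix $x\in F$. Then $z$ moves $x$ by Lemma~\ref{lem:orientation}, and Lemma~\ref{lem:odd}(b) gives a reflection $u\in D$ with $x^u=x^z$. Now $zu\in\Sigma$ fixes $x$, a contradiction.

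Therefore $W'$ is a simply laced Weyl group. Let $\Sigma_x$ be the set of elements of $\Sigma$ moving $x$, and let $s\neq t$ be in $\Sigma_x$. Suppose they commute. Then $st$ moves $x$ by Lemma~\ref{lem:orientation}. By Lemma~\ref{lem:odd}(b), $x^{st}=x^u$ for a reflection $u\in W'$ with roots in the plane of $s$ and $t$. This forces $u\in\{s,t\}$, so $s$ or $t$ fixes $x$, which is false. Hence $\langle s,t\rangle\cong\Sym(3)$.

Suppose $sts\in\Sigma_x$. In a simply laced root system, a root outside a subsystem $A_2$ is orthogonal to one of its roots, since three numbers $\pm1$ cannot add up to 0. So $\Sigma_x=\{s,t,sts\}$. Then $F$ is the orbit of $x$ under $\langle s,t\rangle$, and $n\leq4$. But this orbit has 2 or 6 elements.

Thus $sts$ fixes $x$, and the orbit consists of the three distinct points $x,x^s,x^t$. In particular, $s$ fixes $x^t$. As every point of $F\setminus\{x\}$ has the form $x^t$ with $t\in\Sigma_x$, the proposition follows.
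\end{proof}

For the rest of this section assume that $\Sigma_{xy}=\{s_{xy}\}$ for all $x\neq y$ in $F$. This is an extra assumption only if $n=2$. Put $Q_{xy}=S^{s_{xy}}$. Then $\fix(Q_{xy})=Y_{xy}\cup F$ for a single infinite orbit $Y_{xy}$ of $\Cen(Q_{xy})$, and we set $k=\MR(Y_{xy})$.

By Lemma~\ref{lem:orientation} we can choose roots $a_{xy}$ of $s_{xy}$ such that $w\in W$ maps $a_{xy}$ to $a_{x^wy^w}$. Then $a_{yx}=-a_{xy}$. Moreover $a_{xy}+a_{yz}+a_{zx}=0$, because this vector lies in the plane of $s_{xy}$ and $s_{yz}$ and is fixed by their product. So the $a_{xy}$ span a copy of the standard irreducible module of $\Sym(F)$. In particular, for fixed $x$ they are linearly independent. Put
\[ v_x=\sum_{y\neq x}a_{xy},\qquad\text{so that}\qquad v_x-v_y=n\,a_{xy}. \]
Let $R_x$ be the subtorus spanned by $v_x$. It is centralized by $W_x$, so it is isolated in $G_x^\circ$. It lies in $Q_{yz}$ for $y,z\neq x$, but not in $Q_{xy}$.

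\begin{lemma}\label{lem:flats}
Let $Q\leq S$ be a subtorus, and let $\Pi$ be the orbit of $x\in F$ under $\Cen(Q)$. Then $\Pi\cap F=\{x\}\cup\{z: Q\leq Q_{xz}\}$. If $\Pi\neq\{x\}$, then $\Cen(Q)$ is 2-transitive on $\Pi$. The singular subtori of this action are the $Q_{yz}$ with $y,z\in\Pi\cap F$, with the same orbits $Y_{yz}$.
\end{lemma}
\begin{proof}
If $x\neq z\in\Pi\cap F$, then $z=x^w$ for some $w\in W$ centralizing $Q$. So $na_{xz}=v_x-v_x^w$ is orthogonal to the subspace corresponding to $Q$, and $Q\leq Q_{xz}$. The converse is clear. Hence $W_{\Cen(Q)}$ induces $\Sym(\Pi\cap F)$. The rest follows from Lemma~\ref{lem:pairs} and Proposition~\ref{prop:singular}, since $\Cen(Q_{yz})\leq\Cen(Q)$.
\end{proof}

In particular $\fix(R_x)=\{x\}\cup A_x$, where $A_x$ is an orbit of $\Cen(R_x)$ with $A_x\cap F=F\setminus\{x\}$.

\begin{proposition}\label{prop:rank}
We have $\MR(X)=(n-1)k$. More generally, $\MR(\Pi)=(|\Pi\cap F|-1)k$ in Lemma~\ref{lem:flats}, and $\Pi=Y_{xy}$ if $\Pi\cap F=\{x,y\}$.
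\end{proposition}
\begin{proof}
By induction on $n$ we have $\MR(A_x)=(n-2)k$; for $n=2$ the set $A_x$ is a point. Apply Corollary~\ref{cor:formula} to $G_x$, $R_x$ and a point $y\in F\setminus\{x\}$. Here $\rho(1)=\MR(X)$, $\rho(R_x)=\MR(A_x)$ and $\rho(S)=0$. The only subtorus in the sum with $\rho(Q)>0$ is $Q_{xy}$, and $\rho(Q_{xy})=k$. This proves the first claim, and the second is the first applied to $\Pi$. If $\Pi\cap F=\{x,y\}$, then $Y_{xy}$ is generic in $\Pi$. So $Q_{xy}$ fixes $\Pi$ pointwise by Lemma~\ref{lem:generic}, and $\Pi=Y_{xy}$.
\end{proof}

\section{Linear spaces}

A linear space is \emph{proper} if it has more than one line and all lines have at least three points. It is \emph{definable} if collinearity is. We keep the assumptions and notation from the beginning of Section~\ref{sec:2trans}, and suppose that $G$ preserves a proper definable linear space on $X$. We write $\ell_{xy}$ for the line through $x$ and $y$. The stabilizer of a line is 2-transitive on it. No line is generic in $X$, since $X$ has Morley degree 1.

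\begin{lemma}\label{lem:inline}
Lines are infinite. If $s\in\Sigma_{xy}$, then the orbit of $x$ under $\Cen(S^s)$ lies in $\ell_{xy}$.
\end{lemma}
\begin{proof}
Put $\ell=\ell_{xy}$. If $\ell$ is finite, then $\ell\subseteq F$ and $n\geq3$. Take a third point $z\in\ell$. Then $\Cen(Q_{xy})_x$ fixes $x$ and $z$, but moves $y$ through an infinite set. This is impossible.

So we can apply Proposition~\ref{prop:singular} to the action of $G_\ell^\circ$ on $\ell$. After conjugating by $N_{G_\ell}(S)$, we find $s\in\Sigma_{xy}$ such that the orbit $Y$ of $x$ under $\Cen(S^s)$ has infinitely many points on $\ell$. By 3-transitivity, $Y\subseteq\ell$. By Lemma~\ref{lem:odd}(a) the same holds for all elements of $\Sigma_{xy}$.
\end{proof}

\begin{lemma}
We have $n\geq3$.
\end{lemma}
\begin{proof}
Suppose $F=\{x,y\}$, and put $\ell=\ell_{xy}$. We first show that every involution $i\in G_\ell$ lies in $G_\ell^\circ$, and that every involution $i\in G_{x,y}$ lies in $G_{x,y}^\circ$. We may assume that $i$ normalizes $S$. By Lemma~\ref{lem:reflections}, it induces a (possibly empty) product of commuting reflections $r$. Each $r$ is induced by the connected group $\Cen(S^r)$. This group stabilizes $\ell$ by Lemma~\ref{lem:inline}, and it fixes $x$ and $y$ if $r\notin\Sigma$. Since $\Cen(S)\leq G_{x,y}^\circ$, we get $i\in G_\ell^\circ$. If $i$ fixes $x$ and $y$, then an even number of the factors $r$ lie in $\Sigma$. By Lemma~\ref{lem:odd}(a) none does, so $i\in G_{x,y}^\circ$.

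Now let $s\in\Sigma$, and let $e$ be the involution in the subtorus spanned by a root of $s$. We claim that $\fix(e)\subseteq\ell$. Put $C=\Cen(e)^\circ$. By the first paragraph, any two fixed points of $e$ are fixed by a maximal torus containing $e$. So they are conjugate under $C$ to $x,y$ in some order. If $\fix(e)\neq F$, it follows that $\fix(e)$ is infinite and that $C$ is 2-transitive on it.

No $t\in\Sigma\setminus\{s\}$ centralizes $e$. Indeed, $st$ has odd order and fixes no nonzero vector in the plane of $s$ and $t$, so it centralizes no involution in the corresponding subtorus. Hence Proposition~\ref{prop:rank} applies to the action of $C$ on $\fix(e)$. Together with Lemma~\ref{lem:inline}, it shows that $\ell\cap\fix(e)$ is generic in $\fix(e)$. Then $C$ stabilizes $\ell$, and the claim follows.

Take a point $u\notin\ell$. The line $\lambda$ through $u$ and $u^e$ is stabilized by $e$, so $e\in G_\lambda^\circ$. Thus $e$ lies in a maximal torus of $G_\lambda$, which fixes two points of $\lambda$. By the claim $\lambda=\ell$, a contradiction.
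\end{proof}

\begin{lemma}\label{lem:pencil}
Let $x\neq y$ be in $F$.
\begin{enumerate}
\item[(a)] $\ell_{xy}=Y_{xy}$.
\item[(b)] Every line through $x$ is stabilized by $R_x$ and meets $A_x$ in exactly one point.
\item[(c)] $G$ is transitive on ordered triangles.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $\ell=\ell_{xy}$. By Lemma~\ref{lem:inline} and Proposition~\ref{prop:rank}, applied to $G_\ell^\circ$, we have $\MR(\ell)=(|\ell\cap F|-1)k$. Since $W$ induces $\Sym(F)$, the set $\ell\cap F$ is $\{x,y\}$ or $F$. In the second case $\ell$ would be generic. So $Y_{xy}$ is generic in $\ell$, and $Q_{xy}$ fixes $\ell$ pointwise by Lemma~\ref{lem:generic}. Hence $\ell=Y_{xy}$.

(b) We have $\ell_{xy}\cap A_x=\{y\}$, because $R_xQ_{xy}=S$. So joining with $x$ maps $A_x$ injectively to the set of lines through $x$. Both sets have rank $(n-2)k$. Thus $R_x$ stabilizes a generic set of lines through $x$, and hence all of them by Lemma~\ref{lem:generic}. For any such line $\lambda$, the torus $R_x$ lies in a maximal torus of $G_{x,\lambda}$. This fixes a second point of $\lambda$, which belongs to $A_x$.

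(c) By (b), $\Cen(R_x)$ is 2-transitive on the lines through $x$. Let $z\in F\setminus\{x,y\}$. The group $\Cen(Q_{xy})_x$ fixes $z$ and is transitive on $\ell_{xy}\setminus\{x\}$, and the same holds with $y$ and $z$ interchanged. So every triangle is conjugate to $(x,y,z)$.
\end{proof}

We use the following standard results. An infinite division ring of finite Morley rank is an algebraically closed field and has no nontrivial definable group of automorphisms \cite{BN}. An infinite Moufang plane of finite Morley rank is the plane over an algebraically closed field \cite[Theorem A]{KTVM}.

\begin{theorem}\label{thm:main}
Let $G$ be a group of finite Morley rank and odd type acting faithfully and 2-transitively on the points of an infinite proper definable linear space. Suppose that a generic element of $G^\circ$ has $n\geq2$ fixed points. Then $n\geq3$, the space is the projective space of dimension $n-1$ over an algebraically closed field $K$, and $G=\PGL_n(K)$.
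\end{theorem}
\begin{proof}
We apply the results above to $G^\circ$, so $n\geq3$. Let $x,y,z\in F$ be distinct, and put $Q=(Q_{xy}\cap Q_{xz})^\circ$. The orbit $\Pi$ of $x$ under the centralizer of $Q$ meets $F$ in $\{x,y,z\}$. By Lemmas~\ref{lem:flats} and~\ref{lem:pencil}(a), it is a subspace. Apply Lemma~\ref{lem:pencil} to the action on $\Pi$. For this action the set $A_x$ is $\ell_{yz}$, by Proposition~\ref{prop:rank}. So every line of $\Pi$ through $x$ meets $\ell_{yz}$. By transitivity on the triangles of $\Pi$, any two lines of $\Pi$ meet.

Hence every triangle of $X$ lies in a projective plane, and $X$ is a projective space. Its dimension is $\MR(X)/k=n-1$. By Lemma~\ref{lem:pencil}, the subspace $A=A_x$ is a hyperplane, and the involution $e\in R_x$ is a homology with centre $x$ and axis $A$. By induction on $n$ the set $F\setminus\{x\}$ spans $A$, so $F$ is a basis of $X$.

The stabilizer of $y$ in the centralizer of $Q_{xy}$ fixes $F\setminus\{x\}$ pointwise. So it stabilizes $A$, and it is transitive on $\ell_{xy}\setminus\{y\}$. As $\Cen(R_x)$ is transitive on $A$, every point $x'\notin A$ is the centre of a conjugate $e'$ of $e$ with axis $A$. For $x'\neq x$ the product $ee'$ is an elation. Otherwise it would be a homology whose centre is fixed by both $e$ and $e'$.

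Thus the elations with axis $A$ in $G$ form a definable group of rank at least $\MR(X)$. It acts freely on $X\setminus A$, so all its orbits there are generic, and it is transitive. Hence $G$ contains all elations with axis $A_x$, for every $x\in F$.

If $n=3$, then $X$ is a Moufang plane, since $G$ is transitive on lines. If $n\geq4$, it is Desarguesian. In both cases $X$ is the projective space over a definable algebraically closed field $K$. The group $G$ contains all elementary matrices with respect to $F$, and hence $\PGL_n(K)$. The quotient $G/\PGL_n(K)$ is a definable group of automorphisms of $K$, so it is trivial.
\end{proof}

\begin{corollary}\label{cor:OW}
Let $G$ be a group of finite Morley rank and odd type acting faithfully and 2-transitively on the points of an infinite definable projective plane. Then this is the plane over an algebraically closed field $K$, and $G=\PGL_3(K)$.
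\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main} it suffices to exclude that a maximal torus $S$ fixes exactly one point. Suppose it does, and let $Z\leq S$ be finite.

A finite extension of a torus receives only finitely many homomorphisms from $Z$ up to conjugacy, since the first cohomology of a finite group with coefficients in a torus is finite. By Fact~\ref{fact}(a) the same holds for the stabilizer of any one or two points. Hence $\Cen(Z)^\circ$ has finitely many orbits on $\fix(Z)^2$. By Lemma~\ref{lem:fixed}, each of its orbits on $\fix(Z)$ contains a fixed point of $S$. So $\Cen(Z)^\circ$ is transitive on $\fix(Z)$.

By the descending chain condition on definable subgroups, $S$ lies in the definable hull of no smaller set than is needed to fix its fixed point; more precisely, every point outside $\fix(S)$ is moved by some element of $S$. We choose finite subgroups of $S$ as follows. Suppose that $\fix(Z)$ is a subplane for every finite $Z\leq S$. These subplanes are infinite, being nontrivial orbits of connected groups. They form a directed family of definable sets, so one of them, say $\fix(Z_0)$, has minimal rank. Since $S$ does not fix it pointwise, some finite $Z_1>Z_0$ has $\fix(Z_1)\subsetneq\fix(Z_0)$. A line of the subplane $\fix(Z_1)$ has infinitely many points in it, and both subplanes have the same rank. By Lemma~\ref{lem:generic}, applied to the transitive action on $\fix(Z_0)$, the group $Z_1$ then fixes $\fix(Z_0)$ pointwise, a contradiction.

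So there are finite subgroups $Z<Z'\leq S$ with $|Z':Z|=2$ such that $\fix(Z)$ is a subplane and $\fix(Z')$ is not. By Baer's theorem \cite{HP}, an involution of a projective plane fixes a subplane or is a perspectivity. Thus $Z'$ induces a perspectivity on $\fix(Z)$. Its centre is fixed by $\Cen(Z')^\circ$. But this group is transitive on $\fix(Z')$, which contains the centre and at least three points of the axis. This is a contradiction.
\end{proof}

An infinite simple group of finite Morley rank with an infinite elementary abelian 2-subgroup is algebraic \cite{ABC}. So we obtain, with no restriction on 2-subgroups:

\begin{corollary}\label{cor:simple}
An infinite simple group of finite Morley rank is algebraic if it acts 2-transitively on a definable projective plane, or on a proper definable linear space such that a generic element has more than one fixed point.
\end{corollary}

\section{Finding the lines}

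We return to the setting of Section~\ref{sec:2trans}, with $n\geq3$ and no lines given. Suppose that $\Cen(Q_{xy})$ acts on $Y_{xy}$ as $\PGL_2(K)$ acts on the projective line, for a definable algebraically closed field $K$. We show that the conjugates of $Y_{xy}$ form a linear space. We use that proper connected definable subgroups of $\PGL_2(K)$ are solvable \cite{MP}, and hence fix a point of the projective line.

\begin{lemma}\label{lem:three}
Suppose that $G$ is faithful and $F=\{1,2,3\}$. Then $\dim S=2$, and for every subtorus $Q\leq S$ of dimension 1 the group $(\Cen(Q)\cap G_{1,2})^\circ$ stabilizes $Y_{12}$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:rank}, the torus $(Q_{12}\cap Q_{13})^\circ$ fixes a generic subset of $X$, so it is trivial. Hence $\dim S=2$ and $W\cong\Sym(3)$. Moreover $R_3=Q_{12}$ and $A_3=Y_{12}$, and similarly for the other indices. The elements of order 3 in $W$ fix no involution, so the involutions $e_i\in R_i$ are the three involutions of $S$. Thus $S=R_1\times R_2$, and $s_{12}$ swaps the two factors. So $\Cen_S(s_{12})=R_3$.

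A 2-element of $\Cen(R_3)$ inducing $s_{12}$ therefore has its square in $R_3$. Multiplying by an element of $R_3$, we obtain an involution acting nontrivially on $A_3$. It is conjugate in $\Cen(R_3)$ to some $e_i$. As $e_3$ acts trivially on $A_3$, the involution $e_1$ does not. So $e_1$ fixes only the points $1$ and $2$ of $A_3$.

Put $C=\Cen(e_1)^\circ$. Then $W_C=\langle s_{23}\rangle$, so $R_1$ is isolated in $C$. Apply Corollary~\ref{cor:formula} to $C$ and the point $2$. We have $\rho(R_1)=k$, and $\rho(R_3)=0$ by the previous paragraph. So $A_1$ is generic in the orbit $2^C$, and $R_1$ fixes this orbit pointwise. As $W_C$ fixes $1$, we get $2^C=A_1$. Now $R_1$ is a maximal torus in the kernel of $C$ on $A_1$. By the Frattini argument, $C$ induces the same group $\PGL_2(K)$ on $A_1$ as $\Cen(R_1)$.

Let $u\in A_3\setminus\{1,2\}$. Since $e_1$ moves $u$, the orbit $u^C$ avoids $F$. So $R_3$ is a maximal torus of $C_u$. It acts on $A_1$ with the fixed points $2$ and $3$. No element of $N_G(R_3)$ swaps these points, because $N_G(R_3)$ stabilizes $A_3$. Hence $C_u^\circ$ induces a proper subgroup of $\PGL_2(K)$ on $A_1$, and it fixes a point $i\in\{2,3\}$.

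Put $B=C_i^\circ$. Then
\[ \MR(u^B)=\MR(C)-k-\MR(C_u)\leq\MR(X)-k=k. \]
The group $\Cen(S)\leq B$ induces $K^*$ on $A_3$, so $u^B$ contains $A_3\setminus\{1,2\}$. By Lemma~\ref{lem:generic}, $R_3$ fixes $u^B$ pointwise. Therefore $u^B=A_3\setminus\{1,2\}$.

Let $M$ be the pointwise stabilizer of $A_3$ in $G$. It is the pointwise stabilizer of a finite subset of $A_3$, which $\Cen(R_3)$ can move into $A_3\setminus\{1,2\}$. So $M$ is the pointwise stabilizer of $u^B$, and $B$ stabilizes $\fix(M)$. We have $A_3\subseteq\fix(M)\subseteq A_3\cup\{3\}$, and $B$ is transitive on the infinite set $A_1\setminus\{i\}$. Hence $\fix(M)$ contains no point of $A_1\setminus\{i\}$. This forces $i=2$ and $\fix(M)=A_3$.

We have shown that $(\Cen(e_1)\cap G_{1,2})^\circ$ stabilizes $A_3$. By symmetry the same holds for $e_2$. Also $\Cen(e_3)^\circ$ stabilizes $A_3$, just as $C$ stabilizes $A_1$. Since $Q$ contains one of the $e_i$, the lemma follows.
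\end{proof}

\begin{theorem}\label{thm:lines}
Let $G$ be a connected group of finite Morley rank and odd type acting faithfully and 2-transitively on an infinite set $X$. Suppose that a generic element has $n\geq3$ fixed points. Then $\MR(X)=(n-1)k$, and $\Cen(Q_{xy})$ induces a 3-transitive group on the set $Y_{xy}$ of rank $k$. If this is $\PGL_2(K)$ acting on the projective line, then $G$ is $\PGL_n(K)$ acting on projective space.
\end{theorem}
\begin{proof}
The first part was proved in Section~\ref{sec:2trans}. Put $Y=Y_{xy}$ and $H=G_{x,y}^\circ$. We show that $H$ stabilizes $Y$.

Let $Q\leq S$ have codimension 1. We claim that $\Cen_H(Q)$ stabilizes $Y$. We may assume $Q\neq Q_{xy}$, so that $Q'=(Q\cap Q_{xy})^\circ$ has codimension 2. Let $\Pi$ be the orbit of $x$ under $\Cen(Q')$. The roots $a_{xz}$ are linearly independent, so $|\Pi\cap F|\leq3$ by Lemma~\ref{lem:flats}. If $|\Pi\cap F|=2$, then $\Pi=Y$ and the claim holds. Otherwise it follows from Lemma~\ref{lem:three}, applied to the group induced on $\Pi$.

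Let $R$ be the subtorus spanned by $v_x+v_y$. It is isolated in $H$. It lies in $Q_{xy}$, but in no $Q_{xz}$ with $z\neq y$. So $\Cen(R)$ stabilizes $Y$ by Proposition~\ref{prop:rank}.

Now apply Proposition~\ref{prop:formula} to $H$ and to the connected component of the stabilizer of $Y$ in $H$. The centralizers of $R$, of $S$ and of all $Q$ are the same in these two groups. So the two groups have the same rank, and $H$ stabilizes $Y$.

As $G_{x,y}=H\,N_{G_{x,y}}(S)$, the group $G_{x,y}$ stabilizes $Y$ as well. The stabilizer of $Y$ is 2-transitive on $Y$. Hence any two points lie in exactly one conjugate of $Y$, and these conjugates form a proper definable linear space. We conclude by Theorem~\ref{thm:main}.
\end{proof}

By Hrushovski's theorem \cite[Theorem 11.98]{BN}, a connected 3-transitive group on a strongly minimal set is $\PGL_2(K)$. This gives:

\begin{corollary}
Let $G$, $X$ and $n\geq3$ be as in Theorem~\ref{thm:lines}. Then $n-1$ divides $\MR(X)$. If $n=\MR(X)+1$, and in particular if $\MR(X)$ is prime, then $G$ is $\PGL_n(K)$ acting on projective space, for an algebraically closed field $K$ of Morley rank 1.
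\end{corollary}

\end{document}
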